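\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorembis}{Theorem}
\renewcommand{\thetheorembis}{\Alph{theorembis}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Sharp Strichartz Estimates for Baouendi--Grushin Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Baouendi--Grushin operator on $\R^{d_1}\times\R^{d_2}$, in all dimensions and for all $\sigma>0$, we determine exactly the exponents $(p,q,r)\in[2,\infty]^3$ and $s$ for which $e^{it(-\Delta_G)^\sigma}$ maps $\dot H^s_G$ into $L^p_tL^q_xL^r_y$. On $\R^{d_1}\times M$, with $M$ compact of dimension at least two, we prove the same estimates locally in time. They hold without loss if $\sigma\le1$, which is optimal on every $M$, and with the loss of Burq--G\'erard--Tzvetkov if $\sigma>1$.
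\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Baouendi--Grushin operator}
Let $d_1,d_2\ge1$, and let $Y$ be either $\R^{d_2}$ or a smooth compact Riemannian manifold $M$ of dimension $d_2$ without boundary. This article is about the operator of Baouendi and Grushin \cite{Ba,Gr},
\[
\cL=-\Delta_G=-\Delta_x-|x|^2\Delta_y,\qquad (x,y)\in\R^{d_1}\times Y,
\]
and the groups $U(t)=e^{it\cL^\sigma}$, $\sigma>0$. The Schr\"odinger equation corresponds to $\sigma=1$ and the wave equation to $\sigma=\frac12$. We set $\|f\|_{\dot H^s_G}=\|\cL^{s/2}f\|_{L^2}$, $\|f\|_{H^s_G}=\|(1+\cL)^{s/2}f\|_{L^2}$, and
\[
\delta_q=\frac12-\frac1q,\qquad
d_*=\begin{cases}d_2-1&\text{if }\sigma=1,\\ d_2&\text{if }\sigma\ne1,\end{cases}\qquad
\gamma=d_1\delta_q+2d_2\delta_r-\frac{2\sigma}{p}.
\]
In order to solve nonlinear Schr\"odinger equations below the threshold of the Sobolev embedding, Burq and Latocca \cite{BL} proved that, for $\varepsilon>0$,
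\begin{equation}\label{eq.BL}
\|U(t)f\|_{L^p_TL^q_xL^r_y}\lesssim\|f\|_{H_G^{\gamma+\varepsilon}}
\quad\text{if}\quad 1\le\sigma<2,\quad \frac2p=d_*\delta_r,\quad \frac1{2d_2}<\delta_r<\frac1{d_*},
\end{equation}
where $Y=\R^{d_2}$ and $d_*\ge1$. When $Y=M$, they add $\frac1{d_2p}$ to the lower bound on $\delta_r$, and $\frac{2(\sigma-1)}p$ to $\gamma$. They suggest that the $\varepsilon$ might be removable. Our aim is to find the exact range of validity of these estimates.

\subsection{Main results}
A triple $(p,q,r)\in[2,\infty]^3$ is called \emph{admissible} if $\frac2p\le d_*\delta_r$. It is called \emph{exceptional} in the following cases:
\begin{enumerate}[label=(E\arabic*)]
\item $(p,r)=(2,\infty)$ and $d_*=2$;
\item $(p,q,r)$ is one of $(\infty,\infty,2)$, $(\infty,\infty,\infty)$, $(2,\infty,\infty)$;
\item $(p,q,r)=(4,\infty,\infty)$ and $(\sigma,d_2)=(1,2)$;
\item $(p,q,r)=(4,2,\infty)$ and $(\sigma,d_2)=(\frac12,1)$.
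\end{enumerate}

\begin{theorembis}[The Euclidean case]\label{thm.A}
Let $Y=\R^{d_2}$, $d_1,d_2\ge1$, $\sigma>0$, $(p,q,r)\in[2,\infty]^3$ and $s\in\R$. The estimate
\begin{equation}\label{eq.A}
\|U(t)f\|_{L^p(\R;L^q_xL^r_y)}\le C\|f\|_{\dot H^s_G}
\end{equation}
holds if and only if $s=\gamma$ and $(p,q,r)$ is admissible and not exceptional.
\end{theorembis}

\begin{theorembis}[The compact case]\label{thm.B}
Let $Y=M$, $d_1,d_2\ge1$, $\sigma>0$, $0<T<\infty$ and $(p,q,r)\in[2,\infty]^3$. Consider the estimate
\begin{equation}\label{eq.B}
\|U(t)f\|_{L^p_TL^q_xL^r_y}\le C\|f\|_{H^s_G}.
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item Let $(p,q,r)$ be admissible and not exceptional. If $d_2=1$ and $\sigma\ne1$, assume also that $\frac3p<\delta_r$. Then \eqref{eq.B} holds with $s=\gamma+\frac{2(\sigma-1)_+}{p}$.
\item If \eqref{eq.B} holds, then $s\ge\gamma$. If it holds with $s=\gamma$, then $(p,q,r)$ is admissible and not exceptional.
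\item If $\sigma>1$, $p=2$ and $M=\mathbb S^{d_2}$, the exponent in (i) cannot be lowered.
\end{enumerate}
\end{theorembis}

In particular, for the Schr\"odinger equation the scale-invariant estimates are the same on every compact $M$ as on $\R^{d_2}$. Duality and the Christ--Kiselev lemma \cite{CK} give the inhomogeneous estimates.

\begin{corollary}
Let \eqref{eq.A} hold for $(p,q,r,s)$ and for $(a,b,c,\tilde s)$, with $(p,a)\ne(2,2)$. Then
\begin{gather*}
\Big\|\int U(-t')F(t')\dd t'\Big\|_{L^2}\lesssim\|\cL^{\tilde s/2}F\|_{L^{a'}_tL^{b'}_xL^{c'}_y},\\
\Big\|\int_0^tU(t-t')F(t')\dd t'\Big\|_{L^p_tL^q_xL^r_y}\lesssim\|\cL^{(s+\tilde s)/2}F\|_{L^{a'}_tL^{b'}_xL^{c'}_y}.
\end{gather*}
The same is true for \eqref{eq.B}, on $[0,T]$ and with $1+\cL$ in place of $\cL$.
\end{corollary}

\begin{remark}[Comparison with \eqref{eq.BL}]
Among the triples of \cite{BL}, only (E3) is exceptional. So the $\varepsilon$ can be removed for all the other triples, and not for this one (by scaling, the local estimate in $H_G^\gamma$ implies \eqref{eq.A}). The lower bound on $\delta_r$ disappears and the endpoint $p=2$ is reached. For $\sigma>1$, no triple satisfies the conditions of \cite{BL} when $d_2=1$ or when $Y=M$.
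\end{remark}

\begin{remark}[On the exceptional triples]
The list differs from that of the scalar flow $e^{it|D_y|^\sigma}$. For $q<\infty$, the $L^2_tL^q_xL^\infty_y$ estimate holds when $d_*\ge3$, and the $L^4_tL^q_xL^\infty_y$ estimate holds when $(\sigma,d_2)=(1,2)$, although their scalar counterparts fail \cite{GLNY,FW}. Conversely, the scalar counterpart of (E4) is true \cite{KPV}. The failure there comes from infinitely many Hermite modes travelling together.
\end{remark}

\begin{remark}[What is not settled]
For $Y=M$, $\sigma>1$ and $2<p<\infty$, we do not know whether the loss in Theorem~\ref{thm.B} is attained on some manifold. By Lemma~\ref{lem.ground}, lowering it would improve the estimates of \cite{BGT,Di} for the scalar flow on $M$. On the circle with $\sigma\ne1$ we obtain only part of the admissible range. As in \cite{BL}, the double endpoint $(p,a)=(2,2)$ of the inhomogeneous estimate is excluded.
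\end{remark}

\subsection{Some related results}
The absence of dispersion for $\sigma=d_2=1$ goes back to \cite{BGX,GG}. Estimates in which the $y$ norm is taken last are obtained by restriction methods in \cite{BBG,GMS,BF}. For dispersive estimates and $L^p_tL^r$ Strichartz estimates on H-type and step-two groups, see \cite{DH,BFG,ST,HO}. These works concern other norms or other operators.

We start from the observation of \cite{BL} that on each Hermite mode $U(t)$ is a scalar flow in $y$, to which one can apply \cite{KT} and, on $M$, the short-time analysis of \cite{BGT,Di}. In \cite{BL} the modes are summed by the triangle inequality, which forces the lower bound on $\delta_r$. We treat dyadic blocks of modes together. We use their orthogonality at fixed time, their orthogonality over one period of the harmonic oscillator, and their localization in $x$. The counterexamples for (E1), (E2) and (E3) adapt ideas of Montgomery-Smith \cite{MS}, Guo--Li--Nakanishi--Yan \cite{GLNY} and Fang--Wang \cite{FW}.

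\subsection{Structure of the article and notation}
Section~\ref{sec.prelim} collects the tools. The estimates are proved in Section~\ref{sec.stri}, and their optimality in Section~\ref{sec.opt}.

The letters $N,K,A$ denote powers of two, $L^p_T=L^p([0,T])$, and $P=\sqrt{-\Delta_y}$. Implicit constants may depend on $d_1,d_2,\sigma,M,T$ and on the exponents. The arXiv version of \cite{BL} is the one we quote.

\section{Some useful results}\label{sec.prelim}

\subsection{Hermite functions}
Let $H=-\Delta_z+|z|^2$ on $\R^{d_1}$. Let $E_m$ be its eigenspace for the eigenvalue $\nu_m=2m+d_1$, and $\Phi_m(z,z')$ the kernel of the orthogonal projector onto $E_m$. Creation and annihilation operators show that, for $k=|\alpha|+|\beta|$,
\begin{equation}\label{eq.ladder}
z^\alpha\partial^\beta E_m\subset\bigoplus_{|m'-m|\le k}E_{m'},\qquad \|z^\alpha\partial^\beta h\|_{L^2}\lesssim\|H^{k/2}h\|_{L^2}.
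\end{equation}
We use two classical bounds \cite[\S1.5 and Lemma 3.2.2]{Th}. The normalized one-dimensional Hermite functions satisfy
\begin{equation}\label{eq.herm}
|h_j(z)|\lesssim\big((2j+1)^{1/3}+|2j+1-z^2|\big)^{-1/4},
\end{equation}
and $\Phi_m(z,z)\lesssim\nu_m^{d_1/2-1}$ when $d_1\ge2$. Throughout, $W(\rho)=\rho^{1/8}+\rho^{-1/8}$.

\begin{lemma}\label{lem.herm}\quad
\begin{enumerate}[label=(\roman*)]
\item If $h\in E_m$, then $\|W(|z|^2/\nu_m)h\|_{L^2}\lesssim\|h\|_{L^2}$.
\item $|\Phi_m|+\nu_m^{-1}|(z\cdot\nabla_z+z'\cdot\nabla_{z'})\Phi_m|\lesssim\nu_m^{d_1/2-2/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The positive power is controlled by \eqref{eq.ladder}. For the negative power it suffices, by a dyadic decomposition, to show that $\int_{|z|\le\rho}|h|^2\lesssim\rho\,\nu_m^{-1/2}\|h\|_{L^2}^2$. In dimension one this follows from \eqref{eq.herm}. In general, expanding in products of Hermite functions, we split $h$ into $d_1$ orthogonal pieces. The $i$-th piece has the form $\sum_{j\ge m/d_1}h_j(z_i)G_j$, where $G_j$ is an eigenfunction of level $m-j$ in the other variables. The $G_j$ are orthogonal, so the one-dimensional bound applies on the slab $\{|z_i|\le\rho\}$.

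(ii) In every dimension, the two bounds recalled above give $\|h\|_{L^\infty}\lesssim\nu_m^{d_1/4-1/3}\|h\|_{L^2}$ on $E_m$. By \eqref{eq.ladder}, $\|z\cdot\nabla h\|_{L^\infty}\lesssim\nu_m^{d_1/4+2/3}\|h\|_{L^2}$ on $E_m$. Compose these with the dual of the first bound, and use the symmetry of $\Phi_m$.
\end{proof}

\subsection{Decomposition into blocks}
At a spectral value $\mu>0$ of $P$, the operator $\cL$ acts as $-\Delta_x+\mu^2|x|^2$. This is $\mu H$ in the variable $z=\sqrt\mu\,x$. The spaces $E_m$ thus define orthogonal projectors $\Pi_m$ which commute with $P$ and satisfy
\[
\cL\,\Pi_m=\nu_mP\,\Pi_m,\qquad\sum_m\Pi_m=\one_{(0,\infty)}(P).
\]
Fix $\varphi\in C_c^\infty$, supported in $[\frac12,2]$, with $\sum_N\varphi(\cdot/N)=1$ on $(0,\infty)$. Fix also a real $\chi\in C_c^\infty((\frac14,4))$ equal to $1$ on $[\frac12,2]$. For $K\ge1$, the \emph{block} $\cH_{N,K}$ is the range of $\one_{[N/2,2N]}(P)\sum_{K\le\nu_m<2K}\Pi_m$. On $M$ only $N\gtrsim1$ occurs. We set
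\[
f_{N,K}=\varphi(P/N)\sum_{K\le\nu_m<2K}\Pi_mf,\qquad A=NK.
\]
Since $\cL\sim A$ on $\cH_{N,K}$, we have $\|f\|^2_{\dot H^s_G}\sim\sum_{N,K}A^s\|f_{N,K}\|_{L^2}^2$ for $f\perp\ker P$. By density we may work with finite sums of blocks. By \eqref{eq.ladder},
\begin{equation}\label{eq.X}
A^{-|\alpha|/2}\partial_x^\alpha\ \text{ and }\ (N/K)^{|\alpha|/2}x^\alpha\ \text{ are uniformly bounded from $\cH_{N,K}$ to $L^2$.}
\end{equation}

\subsection{Embeddings and scalar dispersion}
Let $2\le q\le\infty$, and let $w>0$ be comparable to a constant on each cube of side $A^{-1/2}$. For $v$ with values in a Banach space, the Sobolev inequality on each cube gives
\begin{equation}\label{eq.sob}
\|wv\|_{L^q_x}\lesssim A^{d_1\delta_q/2}\sum_{|\alpha|\le d_1}\|wA^{-|\alpha|/2}\partial_x^\alpha v\|_{L^2_x}.
\end{equation}
The following facts hold for $\psi\in C_c^\infty((0,\infty))$ and $v\perp\ker P$:
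\begin{gather}
\|\psi(P/N)\|_{L^a\to L^b}\lesssim N^{d_2(1/a-1/b)},\qquad 1\le a\le b\le\infty,\label{eq.bern}\\
\|v\|_{L^r}^2\lesssim\sum_N\|\varphi(P/N)v\|_{L^r}^2,\qquad2\le r<\infty,\label{eq.LP}\\
\|e^{i\tau P^\sigma}\psi(P/N)\|_{L^1\to L^\infty}\lesssim N^{d_2}(1+N^\sigma|\tau|)^{-d_*/2}.\label{eq.disp}
\end{gather}
In \eqref{eq.disp}, $\tau$ is arbitrary on $\R^{d_2}$, and $|\tau|\le cN^{1-\sigma}$ on $M$. On $\R^{d_2}$ these facts are classical. On $M$, see \cite[\S2]{BGT} for the first two. For \eqref{eq.disp}, see \cite[Proposition 3.5]{Di} when $\sigma\ne1$. When $\sigma=1$ it is the usual consequence of the half-wave parametrix \cite{Ka}, \cite[\S4.1]{So}.

\section{Strichartz estimates}\label{sec.stri}

Put $\sigma_*=\sigma$ if $Y=\R^{d_2}$, and $\sigma_*=\min(\sigma,1)$ if $Y=M$. For $\bp=(p,q,r)$, let $\|\cdot\|_\bp$ be the $L^p_tL^q_xL^r_y$ norm, with $t\in\R$ or $t\in[0,T]$ respectively. In both theorems the claimed regularity is
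\[
s=s(\bp)=d_1\delta_q+2d_2\delta_r-\frac{2\sigma_*}p .
\]
On $M$, the component of $f$ in $\ker P$ is handled by the Sobolev embedding in $x$. Indeed $\cL=-\Delta_x$ there, and for the triples considered either $s>d_1\delta_q$, or $s=d_1\delta_q$ and $q<\infty$. So in both cases we must prove
\begin{equation}\label{eq.goal}
\|U(t)f\|_\bp\lesssim\|f\|_{\dot H_G^{s(\bp)}},\qquad f\perp\ker P.
\end{equation}
We say that $\bp$ satisfies $(\mathrm B_\theta)$ if, uniformly in $N$ and $K$,
\[
\|U(t)f\|_\bp\lesssim K^{-\theta}A^{s(\bp)/2}\|f\|_{L^2},\qquad f\in\cH_{N,K}.
\]

\subsection{Estimates on a block}

\begin{proposition}[Block Strichartz estimate]\label{prop.block}
Let $p,r\in[2,\infty]$ satisfy $\frac2p\le d_*\delta_r$, with \emph{(E1)} excluded. Let $\omega=1$ if $d_*\ge2$ and $\omega=2$ otherwise, and set
\[
\theta(p,r)=\begin{cases}d_2\delta_r-\omega/p&\text{if }Y=\R^{d_2},\\ d_2\delta_r-(\omega+\sigma_*)/p&\text{if }Y=M.\end{cases}
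\]
Then $(p,q,r)$ satisfies $(\mathrm B_\theta)$ with $\theta=\theta(p,r)$ if $2\le q\le\infty$, and with $\theta=\theta(p,r)+d_1\delta_q$ if $1\le q<2$.
\end{proposition}

\begin{proof}
In Steps 1 and 2 we take $A^{-\sigma}$ as the unit of time and multiply the measure of $Y$ by $N^{d_2}$. The constant in \eqref{eq.bern} is then $O(1)$. Let $I=\R$ in the Euclidean case, and let $I$ be an interval of length $c'N$ in the compact case, with $c'$ small. By \eqref{eq.disp}, for $K\le\nu_m<2K$ the operators $V_m(t)=e^{it(\nu_mP/A)^\sigma}\chi(P/N)$ satisfy
\begin{equation}\label{eq.V}
\|V_m(t)V_m(t')^*\|_{L^1\to L^\infty}\lesssim(1+|t-t'|)^{-d_*/2},\qquad t,t'\in I.
\end{equation}
Let $f\in\cH_{N,K}$ have norm $1$, and let $X$ be one of the operators in \eqref{eq.X}, with $|\alpha|\le d_1$. As $X$ acts only on $x$, the function $v=XU(t)f$ satisfies
\begin{gather}
v=\sum_mV_m(t)g_m,\qquad g_m=X\Pi_mf,\qquad\sum_m\|g_m\|_{L^2}^2\lesssim1,\label{eq.modes}\\
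\sup_t\|v(t)\|_{L^2}\lesssim1.\label{eq.energy}
\end{gather}
We claim that
\begin{equation}\label{eq.claim}
\|v\|_{L^p(I;L^2_xL^r_y)}\lesssim K^{\omega/p}.
\end{equation}
By \eqref{eq.bern} and \eqref{eq.energy}, this is true for $p=\infty$. By \eqref{eq.bern} again, we may assume $\frac2p=d_*\delta_r>0$.

\smallskip
\emph{Step 1: the case $d_*\ne2$.}
By \eqref{eq.V} and the Keel--Tao theorem \cite[Theorem 1.2]{KT}, each $V_m$ is bounded from $L^2_y$ to $L^p(I;L^r_y)$. Apply this for each fixed $x$, and use the inequalities of Minkowski and Cauchy--Schwarz. For any $d_*\ge1$, and using only \eqref{eq.modes}, we get
\begin{equation}\label{eq.triangle}
\|v\|_{L^p(I;L^2_xL^r_y)}\lesssim\sum_m\|g_m\|_{L^2}\lesssim K^{1/2}.
\end{equation}
This is \eqref{eq.claim} when $d_*\ge3$ and $p=2$, and when $d_*=1$ and $p=4$. Larger values of $p$ follow from \eqref{eq.energy} and H\"older's inequality.

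\smallskip
\emph{Step 2: the case $d_*=2$.}
Now $p=2$ is forbidden. By H\"older's inequality and \eqref{eq.energy}, we may assume $2<p\le4$, so that $p\le r<\infty$. Define $S(g_m)=\sum_mV_m(t)g_m$ on $\ell^2(L^2(Y))$, and cut $I$ into consecutive intervals $J_n$ of length $K$ (the last one may be shorter).

For fixed $\mu\sim N$, the frequencies $\lambda_m=(\nu_m\mu/A)^\sigma$ are $\gtrsim1/K$ apart. Hence $\int_{J_n}|\sum a_me^{it\lambda_m}|^2\dd t\lesssim K\sum|a_m|^2$, and the spectral theorem gives
\begin{equation}\label{eq.period}
\|S\|_{\ell^2(L^2)\to L^2(J_n\times Y)}\lesssim K^{1/2}.
\end{equation}
Let $Q_{nn'}=\one_{J_n}SS^*\one_{J_{n'}}$. If $|n-n'|\le1$, then \eqref{eq.period} and \eqref{eq.bern} show that $Q_{nn'}$ maps $L^2_tL^{r'}_y$ to $L^2_tL^r_y$ with norm $O(K)$. If $|n-n'|\ge2$, its norm is $O(K)$ on $L^2_{t,y}$. Summing \eqref{eq.V} over $m$, its norm from $L^1_{t,y}$ to $L^\infty_{t,y}$ is $O(|n-n'|^{-1})$. Interpolation, followed by H\"older's inequality in $t$, gives
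\[
\|Q_{nn'}\|_{L^{p'}_tL^{r'}_y\to L^p_tL^r_y}\lesssim K^{2/p-2/r}K^{2/r}|n-n'|^{-2\delta_r}=K^{2/p}|n-n'|^{-2/p}.
\]
By the discrete Hardy--Littlewood--Sobolev inequality,
\[
\|S^*G\|^2\lesssim K\|G\|^2_{L^2_tL^{r'}_y}+K^{2/p}\|G\|^2_{L^{p'}_tL^{r'}_y}.
\]
We now let $G$ depend on $x$, integrate in $x$, and use \eqref{eq.modes} and Minkowski's inequality:
\[
|\langle v,G\rangle|^2\lesssim K\|G\|^2_{L^2_tL^2_xL^{r'}_y}+K^{2/p}\|G\|^2_{L^{p'}_tL^2_xL^{r'}_y}.
\]
Put $F(t)=\|v(t)\|_{L^2_xL^r_y}$ and $Z=\int_IF^p$, which is finite by \eqref{eq.triangle}. Choose $G$ with $\langle v(t),G(t)\rangle=F(t)^p$ and $\|G(t)\|_{L^2_xL^{r'}_y}=F(t)^{p-1}$. By \eqref{eq.energy} and \eqref{eq.bern} we have $F\lesssim1$, so $F^{2p-2}\lesssim F^p$. Therefore $Z^2\lesssim KZ+K^{2/p}Z^{2/p'}$. This gives $Z\lesssim K$, which is \eqref{eq.claim}.

\smallskip
\emph{Step 3: conclusion.}
In the original variables, the right side of \eqref{eq.claim} becomes
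\[
K^{\omega/p}N^{d_2\delta_r}A^{-\sigma/p}=K^{\omega/p-d_2\delta_r}A^{d_2\delta_r-\sigma/p}.
\]
On $M$, the interval $[0,T]$ is covered by $O(1+A^\sigma/N)=O(K^{\sigma_*}A^{\sigma-\sigma_*})$ intervals $I$, and we add the $p$-th powers. In both cases,
\[
\|XU(t)f\|_{(p,2,r)}\lesssim K^{-\theta(p,r)}A^{s(p,2,r)/2}\|f\|_{L^2}.
\]
For $q\ge2$ we conclude by \eqref{eq.sob} with $w=1$. For $1\le q<2$ we use H\"older's inequality in the form $\|u\|_{L^q_x}\lesssim\ell^{-d_1\delta_q}\|(1+|x|/\ell)^{d_1}u\|_{L^2_x}$, with $\ell=(K/N)^{1/2}=KA^{-1/2}$.
\end{proof}

\subsection{Summation of the blocks}
We say that $\bp\in[2,\infty]^3$ lies \emph{between} $\bp_+,\bp_-\in[1,\infty]^3$ if its reciprocal exponents are the averages of theirs and $s(\bp_+)\ne s(\bp_-)$.

\begin{lemma}\label{lem.sum}
Each of the following conditions implies \eqref{eq.goal}:
\begin{enumerate}[label=(\alph*)]
\item $r<\infty$, and $\bp$ satisfies $(\mathrm B_\theta)$ for some $\theta>0$;
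\item $\bp$ lies between two triples satisfying $(\mathrm B_\theta)$ for some $\theta>0$;
\item $r<\infty$, and $\bp$ lies between two triples satisfying $(\mathrm B_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_{N,K}=U(t)f_{N,K}$ and $c_{N,K}=A^{s/2}\|f_{N,K}\|_{L^2}$. If $r<\infty$, then \eqref{eq.LP} and Minkowski's inequality give
\begin{equation}\label{eq.LPsum}
\|U(t)f\|_\bp^2\lesssim\sum_N\Big\|\sum_Ku_{N,K}\Big\|_\bp^2 .
\end{equation}
Case (a) follows by the Cauchy--Schwarz inequality in $K$.

For (b) and (c) we use the standard device of expanding the square. Write $s(\bp_\pm)=s\pm2\epsilon$, with $\epsilon>0$. If $A=NK\le A'=N'K'$, H\"older's inequality gives
\[
\|u_{N,K}u_{N',K'}\|_{\bp/2}\le\|u_{N,K}\|_{\bp_+}\|u_{N',K'}\|_{\bp_-}\lesssim(KK')^{-\theta}(A/A')^\epsilon c_{N,K}c_{N',K'}.
\]
Since $\|\cdot\|_{\bp/2}$ is a norm, Schur's test yields
\[
\Big\|\sum_Nu_{N,K}\Big\|_\bp^2\lesssim K^{-2\theta}\sum_Nc_{N,K}^2,\qquad
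\Big\|\sum_Ku_{N,K}\Big\|_\bp^2\lesssim\sum_Kc_{N,K}^2 .
\]
The first bound and the Cauchy--Schwarz inequality prove (b). The second bound and \eqref{eq.LPsum} prove (c).
\end{proof}

\begin{corollary}\label{cor.gain}
Let $\bp$ be admissible and not exceptional. Then \eqref{eq.goal} holds if $r=2$ or if $\theta(p,r)>0$.
\end{corollary}

\begin{proof}
If $r=2$, then $p=\infty$ and $q<\infty$. The case $q=2$ is trivial, and otherwise we apply (c), varying $q$.

Assume $\theta(p,r)>0$. If $r<\infty$, apply (a). If $r=\infty$ and $q<\infty$, apply (b), varying $q$ slightly; for $q=2$ this uses Proposition~\ref{prop.block} below $2$. If $q=r=\infty$, then $2<p<\infty$ by (E2). Equality in the admissibility condition would force $d_*=1$ and $p=4$. This is (E3) if $d_2=2$, and it gives $\theta(p,r)\le0$ if $d_2=1$. So the inequality is strict, and we apply (b), varying $p$ slightly.
\end{proof}

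\subsection{Estimates on the Euclidean space}
Let $Y=\R^{d_2}$ and $r>2$. The admissibility condition gives $\theta(p,r)>0$, except when
\begin{equation}\label{eq.crit}
d_2=1,\qquad\sigma\ne1,\qquad\tfrac2p=\delta_r,
\end{equation}
in which case $\theta(p,r)=0$. In this subsection we assume \eqref{eq.crit}. The next lemma is in the spirit of \cite{KPV}, but keeps track of the amplitude.

\begin{lemma}\label{lem.osc}
Let $\sigma\ne1$. There is $C_0>1$ such that, for $b\in C^1_c((\frac14,4))$, $R>0$ and $\xi\in\R$,
\[
R^{1/2}\Big|\int e^{iR(\zeta^\sigma+\xi\zeta)}b(\zeta)\dd\zeta\Big|\lesssim\one_{|\xi|\sim1}\|b\|_{L^\infty}+\min\big(R^{1/2}\|b\|_{L^\infty},R^{-2/5}\|b\|_{C^1}\big),
\]
where $|\xi|\sim1$ means $C_0^{-1}\le|\xi|\le C_0$.
\end{lemma}

\begin{proof}
The bound $R^{1/2}\|b\|_{L^\infty}$ is trivial, so let $R\ge1$ and $\phi=\zeta^\sigma+\xi\zeta$. If $|\xi|\not\sim1$, then $|\phi'|\gtrsim1$, and one integration by parts gives $R^{-1/2}\|b\|_{C^1}$. Otherwise, let $\zeta_0$ minimize $|\phi'|$ on $[\frac14,4]$. As $|\phi''|\sim1$, we have $|\phi'|\gtrsim|\zeta-\zeta_0|$. Bound the integral trivially on $|\zeta-\zeta_0|\le R^{-1/2}$, and integrate by parts elsewhere. The left side is then $\lesssim\|b\|_{L^\infty}+R^{-1/2}\log(2+R)\|b'\|_{L^\infty}$.
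\end{proof}

\begin{proposition}\label{prop.1d}
Let $Y=\R$ and $\sigma\ne1$.
\begin{enumerate}[label=(\roman*)]
\item $\|U(t)\Pi_mf\|_{(4,\infty,\infty)}\lesssim\nu_m^{-5/9}\|\Pi_mf\|_{\dot H_G^\gamma}$, where $\gamma=\frac{d_1}2+1-\frac\sigma2$.
\item If $\sigma\ne\frac12$, then $\|U(t)f\|_{(4,2,\infty)}\lesssim\|f\|_{\dot H_G^\gamma}$, where $\gamma=1-\frac\sigma2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $A$ runs over all powers of two. Put $f_{m,A}=\varphi(\nu_mP/A)\Pi_mf$ and $\chi_{m,A}=\chi(\nu_mP/A)$. Both parts use a $TT^*$ argument. By the Hardy--Littlewood--Sobolev inequality, it is enough to bound the kernel of $TT^*$ by $|t|^{-1/2}$, where $t$ and $y$ denote the differences of the variables. In each term of the kernel we substitute $\eta=\pm A\zeta/\nu_m$ and apply Lemma~\ref{lem.osc} with
\[
R=|t|A^\sigma,\qquad|\xi|=|y/t|\,A^{1-\sigma}\nu_m^{-1}.
\]

(i) Let $T(g_A)=\sum_AA^{-\gamma/2}U(t)\chi_{m,A}\Pi_mg_A$, acting on $\ell^2(L^2)$. The kernel of $TT^*$ is
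\[
\frac1{2\pi}\sum_AA^{-\gamma}\int e^{i(y\eta+t(\nu_m|\eta|)^\sigma)}\chi^2\Big(\frac{\nu_m|\eta|}A\Big)|\eta|^{d_1/2}\Phi_m\big(|\eta|^{1/2}x,|\eta|^{1/2}x'\big)\dd\eta .
\]
After the substitution, the $A$-th term has the prefactor $|t|^{-1/2}R^{1/2}\nu_m^{-d_1/2-1}$. By Lemma~\ref{lem.herm}(ii), its amplitude satisfies $\|b\|_{L^\infty}+\nu_m^{-1}\|b\|_{C^1}\lesssim\nu_m^{d_1/2-2/3}$. Since $\sigma\ne1$, only $O(1)$ values of $A$ have $|\xi|\sim1$. The kernel is therefore bounded by a constant times
\[
|t|^{-1/2}\nu_m^{-5/3}\Big(1+\sum_A\min\big(R^{1/2},\nu_mR^{-2/5}\big)\Big)\lesssim|t|^{-1/2}\nu_m^{-5/3+5/9}=|t|^{-1/2}\nu_m^{-10/9}.
\]
Taking $g_A=A^{\gamma/2}f_{m,A}$ proves (i).

(ii) Fix $x\ne0$, and put $W_{m,A}=W(|x|^2A/\nu_m^2)$. On $\ell^2(L^2_y)$, consider
\[
T(g_{m,A})=\sum_{m,A}A^{-\gamma/2}W_{m,A}^{-1}e^{it(\nu_mP)^\sigma}\chi_{m,A}g_{m,A}.
\]
The kernel of $TT^*$ is bounded by a constant times
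\[
|t|^{-1/2}\sum_A\sum_m\nu_m^{-1}W_{m,A}^{-2}\big(\min(R^{1/2},R^{-2/5})+\one_{|\xi|\sim1}\big).
\]
We have $\sum_m\nu_m^{-1}W_{m,A}^{-2}\lesssim1$ uniformly in $x$ and $A$, so the terms with the minimum have a bounded sum. In the other terms $\nu_m\sim|y/t|A^{1-\sigma}$. Their sum is
\[
\lesssim\sum_AW\big(|x|^2t^2y^{-2}A^{2\sigma-1}\big)^{-2}\lesssim1,
\]
because $\sigma\ne\frac12$. Consequently
\[
\|U(t)f(x,\cdot)\|^2_{L^4_tL^\infty_y}\lesssim\sum_{m,A}A^\gamma W_{m,A}^2\|f_{m,A}(x,\cdot)\|_{L^2_y}^2 .
\]
On the Fourier support of $f_{m,A}$ we have $|x|^2A/\nu_m^2\sim|\eta||x|^2/\nu_m$. Integrate in $x$, and apply Lemma~\ref{lem.herm}(i) and Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem~\ref{thm.A}]
By Corollary~\ref{cor.gain}, only \eqref{eq.crit} remains. Since $\frac59=\frac12+\frac1{18}$, Proposition~\ref{prop.1d}(i) and the Cauchy--Schwarz inequality in $m$ give both \eqref{eq.goal} and $(\mathrm B_{1/18})$ for $(4,\infty,\infty)$. The triples $(4,2,\infty)$, $(\infty,2,2)$ and $(\infty,\infty,2)$ satisfy $(\mathrm B_0)$. By H\"older's inequality, every triple with $\frac2p=\delta_r$ and $q,r>2$ then satisfies $(\mathrm B_\theta)$ for some $\theta>0$. We conclude by Lemma~\ref{lem.sum}(a) if $r<\infty$. If $r=\infty$ and $2<q<\infty$, we use Lemma~\ref{lem.sum}(b), varying $q$.

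Let $q=2$. The case $r=\infty$ is Proposition~\ref{prop.1d}(ii), since (E4) is excluded. Let $2<r<\infty$. Along the line $\frac2p=\delta_r$ we have $s=(4-2\sigma)/p$. If $\sigma\ne2$, we apply Lemma~\ref{lem.sum}(c) along this line. If $\sigma=2$, then $s=0$, and we interpolate between the $L^2$ estimates for $(4,2,\infty)$ and $(\infty,2,2)$.
\end{proof}

\subsection{Estimates on $\R^{d_1}\times M$}

\begin{proof}[Proof of Theorem~\ref{thm.B}(i)]
By Corollary~\ref{cor.gain} we may assume $r>2$. If $\sigma=1$, then $\theta(p,r)\ge\delta_r/2>0$. If $\sigma\ne1$ and $d_2=1$, then $\theta(p,r)\ge\delta_r-\frac3p>0$. If $\sigma\ne1$ and $d_2\ge2$, then $\theta(p,r)=d_2\delta_r-(1+\sigma_*)/p$. So Corollary~\ref{cor.gain} applies unless
\[
\sigma>1,\qquad d_2\ge2,\qquad\tfrac2p=d_2\delta_r.
\]
In that case $\theta(p,r)=0$, $r<\infty$ and $s=d_1\delta_q+\frac2p$. If $p>2$, we apply Lemma~\ref{lem.sum}(c) along the line $\frac2p=d_2\delta_r$.

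There remains $p=2$, with $d_2\ge3$. Here we separate the blocks by their location in $x$. Fix $N$, and set
\[
w_K(x)=W\big(N|x|^2K^{-1}+K^{-2}\big).
\]
The argument of $W$ is at least halved when $K$ is doubled, so $\sum_Kw_K(x)^{-2}\lesssim1$ uniformly in $x$. It equals $K^{-2}(1+A|x|^2)$, so $w_K$ is an allowed weight in \eqref{eq.sob}. Moreover $w_K\lesssim W(N|x|^2/K)$. Hence, by \eqref{eq.ladder} and Lemma~\ref{lem.herm}(i), the operator $X=w_KA^{-|\alpha|/2}\partial_x^\alpha$ is uniformly bounded on each single mode $\Pi_m\cH_{N,K}$.

Thus \eqref{eq.modes} holds for this $X$, and so does \eqref{eq.triangle}. For $p=2$ the latter is \eqref{eq.claim}. Step 3 of Proposition~\ref{prop.block}, with $w=w_K$ in \eqref{eq.sob}, gives $\|w_KU(t)f_{N,K}\|_\bp\lesssim A^{s/2}\|f_{N,K}\|_{L^2}$. By the Cauchy--Schwarz inequality at each point $(t,x)$ and Minkowski's inequality,
\[
\Big\|\sum_KU(t)f_{N,K}\Big\|_\bp^2\lesssim\sum_K\|w_KU(t)f_{N,K}\|_\bp^2\lesssim\sum_KA^s\|f_{N,K}\|_{L^2}^2 .
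\]
We conclude by \eqref{eq.LPsum}.
\end{proof}

\section{Optimality}\label{sec.opt}

\subsection{The ground mode}
For $g=g(y)$, the function $f=e^{-|x|^2P/2}g$ lies in the range of $\Pi_0$, and
\begin{equation}\label{eq.ground}
U(t)f=e^{-|x|^2P/2}e^{it(d_1P)^\sigma}g,\qquad\|f\|_{\dot H^s_G}=c\,\|P^{s/2-d_1/4}g\|_{L^2}.
\end{equation}

\begin{lemma}\label{lem.ground}
If $g$ has spectrum in $[N/2,2N]$ for $P$, then
\[
\|U(t)f\|_{L^q_xL^r_y}\gtrsim N^{-d_1/(2q)}\|e^{it(d_1P)^\sigma}g\|_{L^r}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq.bern}, $\|Pv\|_{L^r}\le CN\|v\|_{L^r}$ for every $v$ with such a spectrum. Expanding the exponential, $\|e^{|x|^2P/2}v\|_{L^r}\le e^C\|v\|_{L^r}$ whenever $|x|^2\le1/N$. Apply this to $v=U(t)f(x,\cdot)$.
\end{proof}

Let now $Y=\R^{d_2}$, and assume \eqref{eq.A}. The dilations $(t,x,y)\mapsto(\lambda^{2\sigma}t,\lambda x,\lambda^2y)$ force $s=\gamma$. Lemma~\ref{lem.ground} gives
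\begin{equation}\label{eq.N1}
\|e^{itP^\sigma}g\|_{L^p_tL^r_y}\lesssim\|g\|_{L^2}\quad\text{if }\operatorname{supp}\hat g\subset\{\tfrac12\le|\eta|\le2\}.
\end{equation}
If $q=\infty$, evaluating \eqref{eq.ground} at $x=0$ gives
\begin{equation}\label{eq.N2}
\|e^{itP^\sigma}g\|_{L^p_tL^r_y}\lesssim\|P^{d_2\delta_r-\sigma/p}g\|_{L^2}.
\end{equation}
Define $\zeta\in\R^{d_*}$ by $\zeta=\eta-e_1$ if $\sigma\ne1$, and by $\zeta=(\eta_2,\dots,\eta_{d_2})$ if $\sigma=1$. Then
\begin{equation}\label{eq.taylor}
|\eta|^\sigma-1-\sigma(\eta_1-1)=O(|\zeta|^2)\quad\text{for }|\eta-e_1|\le\tfrac14 .
\end{equation}
We use Knapp's example: let $\hat g$ be the indicator of $\{|\eta-e_1|\le\frac14,\ |\zeta|\le R^{-1/2}\}$, with $R$ large. Then $\|g\|_{L^2}\sim R^{-d_*/4}$. For $|t|\le cR$, we have $|e^{itP^\sigma}g|\gtrsim R^{-d_*/2}$ on a set of measure $\gtrsim R^{d_*/2}$. Hence \eqref{eq.N1} implies $R^{1/p-d_*\delta_r/2}\lesssim1$, and the triple is admissible.

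\subsection{The exceptional triples}
We complete the proof of Theorem~\ref{thm.A} by ruling out (E1)--(E4).

\smallskip
\emph{The triples with $p=\infty$.}
For $(\infty,\infty,\infty)$, \eqref{eq.N2} is the false embedding of $\dot H^{d_2/2}(\R^{d_2})$ into $L^\infty$. For $(\infty,\infty,2)$, take $\hat f(x,\eta)=\one_{[1,2]}(|\eta|)h(|\eta|^{1/2}x)$ and evaluate at $t=0$, $x=0$. We get $|h(0)|\lesssim\|H^{d_1/4}h\|_{L^2}$ for all finite Hermite sums $h$. This means that $\sum_m\nu_m^{-d_1/2}\Phi_m(0,0)$ is finite. But by Mehler's formula this sum is a positive multiple of $\int_0^\infty t^{d_1/2-1}(\sinh2t)^{-d_1/2}\dd t=\infty$.

\smallskip
In the other cases $r=\infty$. Evaluate \eqref{eq.N1} or \eqref{eq.N2} along a measurable path $y(t)$ and dualize. For bounded $b$ with compact support, this gives
\begin{equation}\label{eq.dual}
\int\rho(\eta)\Big|\int b(t)e^{i(t|\eta|^\sigma+y(t)\cdot\eta)}\dd t\Big|^2\dd\eta\lesssim\|b\|^2_{L^{p'}},
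\end{equation}
uniformly in the path. The weight is $\rho=\one_{[1/2,2]}(|\eta|)$ for \eqref{eq.N1}, and $\rho=|\eta|^{2\sigma/p-d_2}$ for \eqref{eq.N2}.

\smallskip
\emph{The case} (E3) (compare \cite{FW}).
Here $\rho=|\eta|^{-3/2}$. Take $y(t)=-te_1$ and $b=\one_{[0,1]}$. On the region $\{\eta_1\ge1,\ \eta_2^2\le\eta_1\}$ we have $0\le|\eta|-\eta_1\le\frac12$, so the inner integral has modulus $\gtrsim1$. Since $\rho$ is not integrable on this region, \eqref{eq.dual} fails.

\smallskip
\emph{The triples with $p=2$} (following \cite{MS,GLNY}).
Let $B(t)$ be a random process in $\R^{d_2}$ such that
\[
\mathbb E\,e^{i(B(t)-B(t'))\cdot(\eta-\eta_0)}=\exp\big(-(|t-t'|\psi(\eta))^\beta\big),
\]
where $0<\beta\le1$ and $\psi>0$ almost everywhere. In \eqref{eq.dual}, take $y(t)=tv+B(t)$ and $b(t)=R^{-1/2}\one_{[0,R]}(t)e^{-i(t\tau+y(t)\cdot\eta_0)}$. Take expectations and let $R\to\infty$. Fatou's lemma gives
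\begin{equation}\label{eq.random}
\int\frac{\rho}{\psi}\,k_\beta\Big(\frac\phi\psi\Big)\dd\eta<\infty,\qquad\phi=|\eta|^\sigma-\tau+v\cdot(\eta-\eta_0),\quad k_\beta(a)=\int_\R e^{ita-|t|^\beta}\dd t .
\end{equation}
The function $k_\beta$ is continuous. It is positive, because $e^{-|t|^\beta}$ is an average of functions $e^{-\lambda|t|}$.

For (E1), use \eqref{eq.N1} with $\eta_0=e_1$, $\tau=1$ and $v=-\sigma e_1$. Let $B$ be a Brownian motion in the two directions of $\zeta$, so that $\beta=1$ and $\psi=|\zeta|^2$. By \eqref{eq.taylor}, the integrand in \eqref{eq.random} is $\gtrsim|\zeta|^{-2}$ near $e_1$. This is not integrable, as $\zeta\in\R^2$.

For $(2,\infty,\infty)$, use \eqref{eq.N2} with $\eta_0=v=0$, $\tau=0$ and $\psi=\phi=|\eta|^\sigma$. If $\sigma\le2$, let $B$ be the isotropic $\sigma$-stable L\'evy process, with $\beta=1$. If $\sigma>2$, let $B$ be a fractional Brownian motion of Hurst index $1/\sigma$, with $\beta=2/\sigma$. The integrand is $k_\beta(1)|\eta|^{-d_2}$, which is not integrable.

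\smallskip
\emph{The case} (E4).
Now $\sigma=\frac12$, $d_2=1$ and $\gamma=\frac34$. For $n\ge1$, let $\lambda_n=4n+d_1$ and
\[
\psi_n(x)=(-1)^nn^{1/2}e^{-\lambda_n|x|^2/2}L_n^{(d_1/2-1)}(\lambda_n|x|^2),
\]
where $L_n^{(\alpha)}$ is the Laguerre polynomial. Then $\psi_n(\cdot/\sqrt{\lambda_n})\in E_{2n}$ and $\|\psi_n\|_{L^2}\sim1$. On $\Omega=\{\frac14\le|x|\le\frac34\}$, the Plancherel--Rotach formula \cite[Theorem 8.22.8(a)]{Sz} gives
\begin{equation}\label{eq.PR}
\psi_n(x)=a(x)\sin\big(\lambda_n\Theta(x)+\tfrac{3\pi}4\big)+O(1/n).
\end{equation}
Here $a$ is smooth and positive, and $\Theta=\frac14(\sin2\vartheta-2\vartheta)$ with $|x|=\cos\vartheta$. In particular $\nabla\Theta\ne0$ on $\Omega$.

Let $J$ be large, $\epsilon>0$ small and $\epsilon_n=\epsilon\sqrt{\lambda_n}$. Define
\[
\hat f(x,\eta)=2\pi\sum_{n=1}^J\frac1{n\epsilon_n}\,\one_{[\lambda_n,\lambda_n+\epsilon_n]}(\eta)\,\psi_n\big(x\sqrt{\eta/\lambda_n}\big).
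\]
Then $\|f\|^2_{\dot H^{3/4}_G}\sim\sum_nn^{-2}\epsilon_n^{-1}n^{3/2}\sim\epsilon^{-1}\log J$. For $\eta=\lambda_n+\epsilon_n\kappa$ with $0\le\kappa\le1$, the phase of the $n$-th term of $U(t)f$ is
\[
y\eta+t\sqrt{\lambda_n\eta}=\lambda_n(y+t)+\epsilon_n\kappa\big(y+\tfrac t2\big)+O(|t|\epsilon^2).
\]
Given $x\in\Omega$ and $|t|\le c\epsilon^{-2}$, choose $y$ with $|y+\frac t2|\le\pi$ and $y+t\equiv-\Theta(x)$ modulo $2\pi$. The $\lambda_n$ are integers, so at this point
\[
U(t)f(x,y)=\sum_{n=1}^J\frac{\psi_n(x)}ne^{-i\lambda_n\Theta(x)}+O(c\log J)+o(1)
\]
as $\epsilon\to0$ with $J$ fixed, uniformly in $(t,x)$. Multiply by $e^{-3\pi i/4}$, take imaginary parts and use \eqref{eq.PR}:
\[
\|U(t)f(x,\cdot)\|_{L^\infty_y}\ge a(x)\sum_{n=1}^J\frac1n\sin^2\big(\lambda_n\Theta(x)+\tfrac{3\pi}4\big)-C(1+c\log J)-o(1).
\]
The integral of $a\sin^2(\lambda_n\Theta+\frac{3\pi}4)$ over $\Omega$ tends to $\frac12\int_\Omega a$. Fix $c$ small, take $J$ large, and then $\epsilon$ small. We obtain $\|U(t)f\|_{L^2_xL^\infty_y}\gtrsim\log J$ for all $|t|\le c\epsilon^{-2}$. Then \eqref{eq.A} would give $\epsilon^{-1/2}\log J\lesssim\epsilon^{-1/2}(\log J)^{1/2}$, which is false. Theorem~\ref{thm.A} is proved.\qed

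\subsection{Compact manifolds}

\begin{proof}[Proof of Theorem~\ref{thm.B}(ii)]
We use a transplantation argument, as in \cite{KST}. Write $\cL_M$ and $\cL_0$ for the operators on $\R^{d_1}\times M$ and on $\R^{d_1+d_2}$. Take normal coordinates on a ball $\mathcal O\subset M$. For $\epsilon>0$ and $f\in L^2(\R^{d_1+d_2})$, set
\[
J_\epsilon f(x,y)=\epsilon^{-(d_1+2d_2)/2}\one_{\mathcal O}(y)f(x/\epsilon,y/\epsilon^2).
\]
The $J_\epsilon$ are uniformly bounded on $L^2$, and $\|J_\epsilon f\|_{L^2}\to\|f\|_{L^2}$ as $\epsilon\to0$. For $f\in C_c^\infty$, we have $\|\epsilon^2\cL_MJ_\epsilon f-J_\epsilon\cL_0f\|_{L^2}\to0$. Since $C_c^\infty$ is a core for $\cL_0$, it follows that
\begin{equation}\label{eq.conv}
\|F(\epsilon^2\cL_M)J_\epsilon f-J_\epsilon F(\cL_0)f\|_{L^2}\to0\quad\text{for all }f\in L^2,
\end{equation}
when $F(\lambda)=(\lambda\pm i)^{-1}$. The functions $F\in C_0(\R)$ satisfying \eqref{eq.conv} form a closed algebra. By the Stone--Weierstrass theorem, \eqref{eq.conv} holds for all $F\in C_0(\R)$.

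Let $\psi\in C_c^\infty((0,\infty))$ and apply \eqref{eq.B} to $\psi(\epsilon^2\cL_M)J_\epsilon f$. Use \eqref{eq.conv} with $F=e^{it\lambda^\sigma}\psi$. It shows that the solution at time $\epsilon^{2\sigma}t$, rescaled back to $\R^{d_1+d_2}$, converges in $L^2_{\rm loc}$ to $e^{it\cL_0^\sigma}\psi(\cL_0)f$. The $L^q_xL^r_y$ norm is lower semicontinuous for this convergence. By Fatou's lemma, and by \eqref{eq.conv} with $F=\lambda^{s/2}\psi$,
\[
\|e^{it\cL_0^\sigma}\psi(\cL_0)f\|_{L^p((0,\infty);L^q_xL^r_y)}\lesssim\liminf_{\epsilon\to0}\epsilon^{\gamma-s}\,\|\psi(\cL_0)f\|_{\dot H^s_G},
\]
with a constant independent of $\psi$. Hence $s\ge\gamma$. If $s=\gamma$, translation in time gives \eqref{eq.A}, and Theorem~\ref{thm.A} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.B}(iii)]
As in \cite{BGT,Di}, let $g$ be a zonal harmonic with $Pg=\mu g$. It satisfies $\|g\|_{L^r}\gtrsim\mu^{d_2\delta_r-1/2}\|g\|_{L^2}$. The function $f=e^{-\mu|x|^2/2}g$ is an eigenfunction of $\cL$ with eigenvalue $d_1\mu$, and
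\[
\|f\|_{L^q_xL^r_y}\gtrsim\mu^{d_1\delta_q/2+d_2\delta_r-1/2}\|f\|_{L^2}.
\]
Letting $\mu\to\infty$ in \eqref{eq.B} gives $s\ge d_1\delta_q+2d_2\delta_r-1$. For $p=2$ this is $\gamma+\sigma-1$, the exponent in (i).
\end{proof}

\end{document}
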